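\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[text={6.5in,9.0in},centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\Cov}{Cov}

\title{Spatial covariance of flat KPZ from the It\^o isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h=\log Z$ be the Cole--Hopf solution of the KPZ equation started from
zero, and let $p_t$ be the heat kernel. Chen and Jim\'enez proved that, at each
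time $t>0$,
\[
  \Cov[h(t,x),h(t,0)]\sim\big(\E[Z(t,0)^{-1}]\big)^2\int_0^t p_{2r}(x)\,\ud r,
  \qquad |x|\to\infty.
\]
We give a short proof of this theorem. One application of the It\^o isometry
identifies the constant, and the semigroup property of $p_t$ bounds the error.
These two steps replace the Green's function estimates, the boundary-layer
reductions and the shear-mixing lemma of the original argument. They also show
that the relative error is $O(|x|^{-1})$.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}\label{S:introduction}

Let $\xi$ be a space--time white noise on $\R_+\times\R$, with augmented natural
filtration $(\F_t)_{t\ge0}$. This note concerns the Kardar--Parisi--Zhang (KPZ)
equation~\cite{KPZ86} with flat initial profile,
\begin{equation}\label{E:kpz}
  \partial_t h=\tfrac12\partial_x^2h+\tfrac12(\partial_xh)^2+\xi,
  \qquad h(0,\cdot)\equiv0.
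\end{equation}
As usual, \eqref{E:kpz} means that $h=\log Z$, where $Z$ is the mild solution of
the stochastic heat equation (SHE):
\begin{equation}\label{E:she}
  Z(t,x)=1+\int_0^t\int_\R p_{t-s}(x-y)\,Z(s,y)\,\xi(\ud s\,\ud y),
  \qquad p_t(x)\coloneqq\frac{e^{-x^2/(2t)}}{\sqrt{2\pi t}}.
\end{equation}

The question is how fast $h(t,x)$ and $h(t,0)$ decorrelate when $t$ is fixed and
$|x|$ grows. Chen, Khoshnevisan, Nualart and Pu~\cite{CKNP23} used Malliavin
calculus to show that the covariance is integrable in $x$. For narrow-wedge
data, Gu--Pu~\cite{GP25} obtained the exact decay $t/|x|$ from the Clark--Ocone
formula. Building on their method, Chen--Jim\'enez~\cite[Theorem~1.1]{CJ26}
found the exact decay for~\eqref{E:kpz}. For recent work on the covariance of
the long-time limit, the flat KPZ fixed point, see~\cite{CP26,GQX26}.

We prove the theorem of Chen--Jim\'enez in the following quantitative form. The
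notation $f\sim g$ means that $f/g\to1$.

\begin{theorem}[Flat covariance with an error bound]\label{thm:main}
Fix $t>0$ and let $\kappa(t)\coloneqq\big(\E[Z(t,0)^{-1}]\big)^2$. There is a
constant $C_t<\infty$ such that, for every $x\in\R$,
\begin{equation}\label{E:main-bound}
  \left|\Cov[h(t,x),h(t,0)]-\kappa(t)\int_0^t p_{2r}(x)\,\ud r\right|
  \le C_t\int_0^t\sqrt{s}\,p_{2(t-s)}(x)\,\ud s.
\end{equation}
Consequently, as $|x|\to\infty$,
\begin{equation}\label{E:main-asymp}
  \Cov[h(t,x),h(t,0)]
  =\big(\kappa(t)+O(|x|^{-1})\big)\int_0^t p_{2r}(x)\,\ud r
  \sim\frac{2\kappa(t)}{\sqrt\pi}\,t^{3/2}\,|x|^{-2}\,e^{-x^2/(4t)}.
\end{equation}
\end{theorem}

The main theorem of~\cite{CJ26} is \eqref{E:main-asymp} with $o(1)$ in place of
$O(|x|^{-1})$. The proof given there is the only earlier one that we know.

\begin{remark}[Strategy and relation to earlier work]\label{R:strategy}
As in~\cite{GP25,CJ26}, we start from the Clark--Ocone integrand of $h(t,x)$,
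which is the conditional expectation of the product of $Z(t,x)^{-1}$ and the
Malliavin derivative $D_{s,y}Z(t,x)$. Chen--Jim\'enez found that only small $s$
matters, and that $\kappa(t)$ appears because these two factors decouple. To
prove this, they localize in $s$ and $y$, pass to a partition function restarted
at time $s$, show that shears of white noise are mixing, and use continuity of
the Green's function to make the mixing uniform in $s$.

Our observation is that the conditional covariance of the two factors can be
computed directly, because each has a stochastic integral representation. For
$D_{s,y}Z(t,x)$ it is the linearized SHE, and for $Z(t,x)^{-1}$ it is the
Clark--Ocone formula again. The It\^o isometry then bounds that covariance by a
convolution of heat kernels. This step is a conditional form of the familiar
derivation of Poincar\'e-type inequalities from the Clark--Ocone formula;
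see~\cite{CKNP21}. We use no result of~\cite{GP25,CJ26}. The quoted inputs are
the standard ones behind the upper bound on the covariance in~\cite{CKNP23}.
\end{remark}

\paragraph{Organization of the paper.} Section~\ref{S:clark-ocone} states those
inputs and represents $h$ and $1/Z$ as stochastic integrals.
Section~\ref{S:decoupling} contains the key estimate, Lemma~\ref{L:decoupling}.
In Section~\ref{S:decay} we integrate it and obtain Theorem~\ref{thm:main}.

\section{Moment bounds and Clark--Ocone representations}\label{S:clark-ocone}

From now on $t>0$ is fixed, and $\Norm{\cdot}_k$ is the $L^k(\Omega)$ norm. The
letter $C$ stands for finite constants that depend only on $t$ and on moment
exponents. Statements involving $D_{s,y}$ hold for almost every $(s,y)$, which is
enough because we integrate over these variables.

\subsection{Known facts}\label{SS:known}

We quote the following three results, in which $k\ge2$ is arbitrary.

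\paragraph{Moments of the solution.} For each $r$, the field $Z(r,\cdot)$ is
stationary. Moreover, $Z(t,0)>0$ almost surely, and
\begin{equation}\label{E:moments}
  \sup_{0\le r\le t}\Norm{Z(r,0)}_k<\infty,
  \qquad \Norm{Z(t,0)^{-1}}_k<\infty.
\end{equation}
See~\cite{Dal99} for stationarity and the positive moments. Positivity and the
negative moments follow from~\cite[Theorem~5.1]{CJK12}; see
also~\cite[Section~2]{CKNP23}.

\paragraph{The Malliavin derivative.} For $0<r\le t$ and $x\in\R$, the variable
$Z(r,x)$ lies in $\mathbb{D}^{1,k}$. Its derivative $D_{s,y}Z(r,x)$ vanishes for
$s>r$, and
\begin{equation}\label{E:DZ-bound}
  \Norm{D_{s,y}Z(r,x)}_k\le C\,p_{r-s}(x-y),\qquad 0<s<r\le t;
\end{equation}
see~\cite{HNV20} or~\cite[Theorem~6.4]{CKNP21}. For $s<t$, it solves the equation
obtained by differentiating~\eqref{E:she} \cite[Proposition~5.1]{CHN21}:
\begin{equation}\label{E:DZ-equation}
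  D_{s,y}Z(t,x)=p_{t-s}(x-y)\,Z(s,y)
  +\int_s^t\int_\R p_{t-r}(x-z)\,D_{s,y}Z(r,z)\,\xi(\ud r\,\ud z).
\end{equation}
The integrand here is predictable and square integrable.

\paragraph{The Clark--Ocone formula.} If $F\in\mathbb{D}^{1,2}$ is
$\F_t$-measurable, then \cite[Proposition~6.3]{CKNP21}
\begin{equation}\label{E:clark-ocone}
  F=\E[F]+\int_0^t\int_\R\E[D_{s,y}F\mid\F_s]\,\xi(\ud s\,\ud y).
\end{equation}

\medskip
We also need the elementary identities
\begin{equation}\label{E:kernel}
  p_u*p_v=p_{u+v},\qquad p_u(z)^2=(4\pi u)^{-1/2}\,p_{u/2}(z).
\end{equation}
The second one gives
\begin{equation}\label{E:kernel-L2}
  \int_0^s\int_\R p_{\tau-r}(z)^2\,\ud z\,\ud r
  =\frac{\sqrt{\tau}-\sqrt{\tau-s}}{\sqrt\pi}\le\frac{s}{\sqrt{\pi\tau}},
  \qquad 0<s\le\tau.
\end{equation}

\subsection{Representations of the height and of the inverse}\label{SS:representations}

Put $m\coloneqq\E[Z(t,0)^{-1}]\in(0,\infty)$, so that $\kappa(t)=m^2$, and define
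\begin{equation}\label{E:rho-sigma}
  \rho_x(s,y)\coloneqq\E\!\left[\frac{D_{s,y}Z(t,x)}{Z(t,x)}\,\Big|\,\F_s\right],
  \qquad
  \sigma_x(s,y)\coloneqq-\E\!\left[\frac{D_{s,y}Z(t,x)}{Z(t,x)^2}\,\Big|\,\F_s\right].
\end{equation}

\begin{lemma}[Two stochastic integrals]\label{L:representations}
For every $x\in\R$,
\begin{align}
  h(t,x)&=\E[h(t,x)]+\int_0^t\int_\R\rho_x(s,y)\,\xi(\ud s\,\ud y),
  \label{E:h-rep}\\
  Z(t,x)^{-1}&=m+\int_0^t\int_\R\sigma_x(s,y)\,\xi(\ud s\,\ud y),
  \label{E:inv-rep}
\end{align}
and the integrands satisfy
\begin{equation}\label{E:integrand-bound}
  \Norm{\rho_x(s,y)}_4+\Norm{\sigma_x(s,y)}_4\le C\,p_{t-s}(x-y).
\end{equation}
\end{lemma}

\begin{proof}
Write $Z=Z(t,x)$, and let $g(z)$ be either $\log z$ or $1/z$. By H\"older's
inequality, \eqref{E:moments} and~\eqref{E:DZ-bound},
\begin{equation}\label{E:chain-bound}
  \Norm{g'(Z)\,D_{s,y}Z}_4\le\Norm{g'(Z)}_8\Norm{D_{s,y}Z}_8\le C\,p_{t-s}(x-y).
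\end{equation}
The right side is square integrable in $(s,y)$. For $\varepsilon\in(0,1)$, the
chain rule~\cite[Proposition~1.2.3]{Nua06} applies to $g(Z+\varepsilon)$, and we
have $|g(Z+\varepsilon)|\le Z+Z^{-1}$ and $|g'(Z+\varepsilon)|\le|g'(Z)|$. Let
$\varepsilon\downarrow0$. Since $D$ is closed, dominated convergence gives
$g(Z)\in\mathbb{D}^{1,2}$ and $Dg(Z)=g'(Z)\,DZ$. Now \eqref{E:h-rep} and
\eqref{E:inv-rep} are instances of~\eqref{E:clark-ocone}, and
\eqref{E:integrand-bound} follows from \eqref{E:chain-bound} by Jensen's
inequality.
\end{proof}

\section{Decoupling by the It\^o isometry}\label{S:decoupling}

We compare the integrand of $h(t,x)$ in \eqref{E:h-rep} with $m$ times the
integrand of $Z(t,x)$ in~\eqref{E:she}. Their difference is
\begin{equation}\label{E:R-def}
  R_x(s,y)\coloneqq\rho_x(s,y)-m\,p_{t-s}(x-y)\,Z(s,y).
\end{equation}

\begin{lemma}[Decoupling estimate]\label{L:decoupling}
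For $0<s<t$ and $x,y\in\R$,
\begin{equation}\label{E:R-bound}
  \Norm{R_x(s,y)}_2\le C\sqrt{s}\,p_{t-s}(x-y)
  +C\int_0^{t-s}p_{t-s-u/2}(x-y)\,\frac{\ud u}{\sqrt u}.
\end{equation}
\end{lemma}

\begin{proof}
Split the integral in \eqref{E:inv-rep} at time $s$:
\[
  Z(t,x)^{-1}=m+N_s+\int_s^t\int_\R\sigma_x(r,z)\,\xi(\ud r\,\ud z),
  \qquad N_s\coloneqq\int_0^s\int_\R\sigma_x(r,z)\,\xi(\ud r\,\ud z).
\]
Both this formula and \eqref{E:DZ-equation} consist of an $\F_s$-measurable term
in $L^2(\Omega)$ and a stochastic integral over $(s,t]$. Multiply the two
formulas and condition on $\F_s$. The left side becomes $\rho_x(s,y)$ and the
cross terms vanish. By the conditional It\^o isometry,
\begin{equation}\label{E:R-identity}
\begin{aligned}
  R_x(s,y)&=N_s\,Z(s,y)\,p_{t-s}(x-y)\\
  &\quad+\int_s^t\int_\R p_{t-r}(x-z)\,
  \E\big[\sigma_x(r,z)\,D_{s,y}Z(r,z)\,\big|\,\F_s\big]\,\ud z\,\ud r.
\end{aligned}
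\end{equation}

For the first term, the Burkholder--Davis--Gundy and Minkowski inequalities,
followed by \eqref{E:integrand-bound} and by \eqref{E:kernel-L2} with $\tau=t$,
give
\[
  \Norm{N_s}_4^2\le C\int_0^s\int_\R\Norm{\sigma_x(r,z)}_4^2\,\ud z\,\ud r\le Cs.
\]
Hence $\Norm{N_s\,Z(s,y)}_2\le\Norm{N_s}_4\Norm{Z(s,y)}_4\le C\sqrt s$.

The conditional expectation in the second term has $L^2(\Omega)$ norm at most
$\Norm{\sigma_x(r,z)}_4\Norm{D_{s,y}Z(r,z)}_4$. By Minkowski's inequality,
\eqref{E:integrand-bound} and~\eqref{E:DZ-bound}, the norm of that term is
therefore at most a constant times
\[
  \int_s^t\int_\R p_{t-r}(x-z)^2\,p_{r-s}(z-y)\,\ud z\,\ud r
  =\int_0^{t-s}p_{t-s-u/2}(x-y)\,\frac{\ud u}{\sqrt{4\pi u}}.
\]
The equality follows from \eqref{E:kernel} with $u=t-r$. This
proves~\eqref{E:R-bound}.
\end{proof}

The gain in the second term comes from the square of the heat kernel. Squaring
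lowers the total variance from $t-s$ to $t-s-u/2$, and so makes the Gaussian tail
lighter.

\section{Spatial decay}\label{S:decay}

\subsection{A heat-kernel integral}\label{SS:laplace}

For $a\ge0$, let
\[
  I_a(x)\coloneqq\int_0^t s^a\,p_{2(t-s)}(x)\,\ud s.
\]
The two integrals in \eqref{E:main-bound} are $I_0(x)$ and $I_{1/2}(x)$.

\begin{lemma}[Laplace asymptotics]\label{L:laplace}
For each $a\ge0$, as $|x|\to\infty$,
\[
  I_a(x)\sim\Gamma(a+1)\left(\frac{4t^2}{x^2}\right)^{a+1}p_{2t}(x).
\]
\end{lemma}

\begin{proof}
Let $\delta\coloneqq4t/x^2$ and substitute $t-s=t/(1+\delta w)$, with
$w\in(0,\infty)$. Then $p_{2(t-s)}(x)=(1+\delta w)^{1/2}e^{-w}p_{2t}(x)$, so
\[
  I_a(x)=(t\delta)^{a+1}\,p_{2t}(x)
  \int_0^\infty\frac{w^a\,e^{-w}}{(1+\delta w)^{a+3/2}}\,\ud w.
\]
As $\delta\downarrow0$, the last integral increases to $\Gamma(a+1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{SS:proof-main}

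\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{E:h-rep}, the It\^o isometry and~\eqref{E:R-def},
\[
  \Cov[h(t,x),h(t,0)]
  =\int_0^t\int_\R\E[\rho_x(s,y)\,\rho_0(s,y)]\,\ud y\,\ud s
  =m^2\mathcal{M}(x)+\mathcal{E}(x),
\]
where
\begin{align*}
  \mathcal{M}(x)&\coloneqq\int_0^t\int_\R
    p_{t-s}(x-y)\,p_{t-s}(y)\,\E[Z(s,y)^2]\,\ud y\,\ud s,\\
  \mathcal{E}(x)&\coloneqq\int_0^t\int_\R
    \E\big[R_x(s,y)\,\rho_0(s,y)+m\,p_{t-s}(x-y)\,Z(s,y)\,R_0(s,y)\big]\,\ud y\,\ud s.
\end{align*}

\paragraph{Step I: the main term.} From \eqref{E:she}, \eqref{E:moments} and
\eqref{E:kernel-L2} with $\tau=s$, we get $0\le\E[Z(s,y)^2]-1\le C\sqrt s$.
Integrating in $y$ by the semigroup property gives
\[
  |\mathcal{M}(x)-I_0(x)|\le C\,I_{1/2}(x).
\]

\paragraph{Step II: the error term.} Apply the Cauchy--Schwarz inequality with
\eqref{E:integrand-bound} and~\eqref{E:moments}. Then insert
Lemma~\ref{L:decoupling} and integrate in $y$ by the semigroup property:
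\begin{align*}
  |\mathcal{E}(x)|
  &\le C\int_0^t\int_\R\Big(\Norm{R_x(s,y)}_2\,p_{t-s}(y)
     +p_{t-s}(x-y)\Norm{R_0(s,y)}_2\Big)\,\ud y\,\ud s\\
  &\le C\,I_{1/2}(x)
     +C\int_0^t\int_0^{t-s}p_{2(t-s-u/4)}(x)\,\frac{\ud u}{\sqrt u}\,\ud s.
\end{align*}
In the last integral, replace the variable $s$ by $v=s+u/4$. The new domain lies
in $\{0<v<t,\ 0<u<4v\}$, so the integral is at most
\[
  \int_0^t p_{2(t-v)}(x)\int_0^{4v}\frac{\ud u}{\sqrt u}\,\ud v=4\,I_{1/2}(x).
\]
Thus $|\mathcal{E}(x)|\le C\,I_{1/2}(x)$.

\medskip
Since $m^2=\kappa(t)$, the two steps prove~\eqref{E:main-bound}. Finally,
Lemma~\ref{L:laplace} gives
\[
  I_0(x)\sim\frac{2}{\sqrt\pi}\,t^{3/2}\,|x|^{-2}\,e^{-x^2/(4t)}
  \qquad\text{and}\qquad
  \frac{I_{1/2}(x)}{I_0(x)}\sim\frac{\sqrt\pi\,t}{|x|},
\]
and \eqref{E:main-asymp} follows.
\end{proof}

\end{document}
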